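\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A commutator proof of Strichartz estimates for Schr\"odinger equations with variable coefficients and unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
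\maketitle

\begin{abstract}
We give a short proof of Mizutani's theorem that lossless local-in-time Strichartz estimates, including the endpoint, hold outside a large ball for long-range metrics combined with growing electromagnetic potentials. No parametrix is constructed. The dispersive estimate comes from the decay of the Fourier transform of $|u|^2$, which we deduce from commutator bounds for the Heisenberg position operator. The same proof covers electric potentials of quadratic growth, magnetic potentials of linear growth, and the pair $(4,\infty)$ in dimension one.
\end{abstract}

\section{Introduction}
Let $d\ge1$ and $D=-i\partial_x$. This paper deals with the operator
$$
H=\frac12\sum_{j,k=1}^d(D_j-A_j(x))g^{jk}(x)(D_k-A_k(x))+V(x),\quad x\in\R^d,
$$
whose coefficients are smooth and real, the matrix $(g^{jk})$ being symmetric and uniformly positive definite. At infinity we require the following.

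\begin{assumption}\label{assumption}
For some $\mu>0$ and every multi-index $\alpha$,
$$
\jb{x}^{\mu}|\partial^\alpha(g^{jk}(x)-\delta_{jk})|+\jb{x}^{-1}|\partial^\alpha A_j(x)|+\jb{x}^{-2}|\partial^\alpha V(x)|\le C_\alpha\jb{x}^{-|\alpha|}.
$$
\end{assumption}

Such an operator is essentially self-adjoint on $C_0^\infty(\R^d)$ (see \cite{IK}), and $H$ also stands for its closure. We want to bound $e^{-itH}\varphi$ in $L^p_tL^q_x$ for the admissible pairs
\begin{equation}\label{admissible}
2\le p,q\le\infty,\quad \frac2p=d\Big(\frac12-\frac1q\Big),\quad (d,p,q)\ne(2,2,\infty).
\end{equation}

We begin with the earlier work. For the free equation these bounds are due to Strichartz \cite{Str}, Ginibre-Velo \cite{GV} and Keel-Tao \cite{KT}. Growing potentials with the flat metric were treated by Fujiwara \cite{Fuj} and, under a decay condition on the derivatives of the magnetic field, by Yajima \cite{Yaj}. For nontrapping asymptotically flat metrics we refer to Staffilani-Tataru \cite{ST}, Robbiano-Zuily \cite{RZ} and Tataru \cite{Tat}. Bouclet-Tzvetkov \cite{BT} found that trapping causes no loss outside a large ball; see also \cite{MMT}.

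Mizutani \cite{Miz} extended this exterior estimate to growing potentials. He develops a functional calculus and a Littlewood-Paley inequality for $H$, which need not be bounded below, and then builds two parametrices. One is of Isozaki-Kitada type and serves where $|x|\ll|\xi|$. The other is of WKB type, serves where $|x|\gtrsim|\xi|$, and needs an Egorov theorem for its remainder. The sequel \cite{Miz2} allows faster growth for nontrapping metrics, with a loss of derivatives when the metric is not flat.

Our purpose is to prove the main theorem of \cite{Miz} without any of this machinery. We obtain it in a somewhat stronger form.

\begin{theorem}[Strichartz estimates near infinity]\label{main}
Under Assumption \ref{assumption} there is $R_0>0$ with the following property. For each $T>0$ and each pair $(p,q)$ as in \eqref{admissible}, there is $C_T>0$ such that
$$
\norm{F(|x|>R)e^{-itH}\varphi}_{L^p([-T,T];L^q(\R^d))}\le C_T\norm{\varphi}_{L^2(\R^d)}
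$$
for all $R\ge R_0$ and $\varphi\in L^2(\R^d)$.
\end{theorem}

Here $F(*)$ is the indicator function, or the spectral projection, defined by the condition $(*)$.

\begin{remark}
(1) Theorem 1.2 of \cite{Miz} is the case where $q<\infty$ and the bounds on $A$ and $V$ carry an extra factor $\jb{x}^{-\mu}$. The critical growth allowed here is left open in \cite[Remark 1.7 (3)]{Miz}.\\
(2) We do not reprove the two further theorems of \cite{Miz}, which concern bounded regions and metrics that are not asymptotically flat. The estimate on bounded regions in \cite[Theorem 1.5]{Miz} already allows critical growth. Together with it, Theorem \ref{main} gives lossless estimates on all of $\R^d$ when the metric is nontrapping.\\
(3) The proof of Theorem \ref{main} uses no result of \cite{Miz}, and no known dispersive, Strichartz or local smoothing estimate for variable coefficients. Besides essential self-adjointness and textbook analysis, it relies on the Keel-Tao and Calder\'on-Vaillancourt theorems, stated in Section \ref{sec_proof}.
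\end{remark}

Our notation is as follows. We put $\jb{x}=(1+|x|^2)^{1/2}$ and $H_0=|D|^2/2$. The norm of $L^2$ and the operator norm on $L^2$ are both written $\norm{\cdot}$, the inner product is $(\cdot,\cdot)$, and $\Sch$ is the Schwartz space. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$. A quantity is $O(s^{-\infty})$ if it is bounded by $C_Ns^{-N}$ for every $N$. We fix a real radial function $\psi\in C_0^\infty(\R^d)$ with $\psi(x)=1$ for $|x|\le1$ and $\psi(x)=0$ for $|x|\ge2$.

Let us explain the idea. If $u(t)=U(t)f$ with $U(t)$ unitary, and $X(t)=U(t)^*xU(t)$, then
\begin{equation}\label{density}
\int e^{ik\cdot x}|u(t,x)|^2dx=(e^{ik\cdot X(t)}f,f).
\end{equation}
For the free evolution $X(t)=x+tD$, so $e^{ik\cdot X(t)}$ displaces $f$ by the distance $t|k|$. For $f\in\Sch$ the right side of \eqref{density} is therefore $O(\jb{tk}^{-\infty})$, and integration in $k$ gives $|u|^2\le Ct^{-d}$. This argument never uses the phase of $u$, and it survives a perturbation as long as the displacement is known up to a small \emph{relative} error. That much follows from the Heisenberg equations. Hence there is no eikonal or transport equation to solve, and no stationary phase expansion.

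To apply this to $H$, we write the initial data as a superposition of bumps which keep away from the origin for a short time. Along the straight path of such a bump, $H$ is a small perturbation of $H_0$. This holds whether $|x|\ll|\xi|$ or $|x|\gtrsim|\xi|$, so that one argument covers both regions.

Several ingredients are borrowed. The splitting into outgoing and incoming parts, with one time direction obtained by taking adjoints, is that of \cite{BT}. Separating the region $|x|\gtrsim|\xi|$ and comparing $H$ with a truncated operator follow \cite{Miz}, where the truncation is credited to \cite{YZ}. A time-dependent model along outgoing rays, with a condition like \eqref{small} below, is used in \cite{Tat}. Lemma \ref{velocity} is a maximal velocity bound of a familiar kind (cf.\ \cite{APSS,SW}); we prove it by the Combes-Thomas method \cite{CT}, using Taylor polynomials as in Jensen-Mourre-Perry \cite{JMP}. For the free flow, decay has been derived from the regularity of the density by vector fields \cite{Won} and by phase mixing \cite{NY}. Oh-Pasqualotto-Tang \cite{OPT} use a different commutator method to obtain pointwise decay for weighted data and decaying coefficients in dimension three. What we add is the use of \eqref{density}, through Lemma \ref{jacobi}, in place of a parametrix.

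Section \ref{sec_prelim} contains two elementary lemmas. In Section \ref{sec_proof} we deduce Theorem \ref{main} from an estimate for a single bump. The commutator argument occupies Section \ref{sec_model}, and Section \ref{sec_comparison} transfers it to $H$.

\section{Preliminaries}\label{sec_prelim}
\subsection{Weyl operators and a velocity bound}
By a \emph{linear observable} we mean a self-adjoint operator $L=k\cdot x+l\cdot D+c$ with real coefficients. We have $|e^{iL}f(x)|=|f(x+l)|$, and conjugation by $e^{iL}$ changes any linear observable by a constant. We write $\Op(a)$ for the Weyl quantization of $a$. On the Fourier side it has the kernel
\begin{equation}\label{kernel}
(2\pi)^{-d}\int e^{-ix\cdot(\xi-\xi')}a\Big(x,\frac{\xi+\xi'}2\Big)dx .
\end{equation}
If $a$ is a polynomial in $\xi$, then $\Op(a)$ is a differential operator whose coefficients are linear combinations of derivatives of those of $a$. If $a\in C_0^\infty(\R^{2d})$, we define $\widetilde a$ by $a(x,\xi)=\iint\widetilde a(k,l)e^{i(k\cdot x+l\cdot\xi)}dkdl$, and then
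\begin{equation}\label{weyl}
\begin{gathered}
\Op(a)=\iint\widetilde a(k,l)e^{i(k\cdot x+l\cdot D)}dkdl,\\
i[\Op(a),x]=\Op(\partial_\xi a),\qquad i[\Op(a),D]=-\Op(\partial_xa).
\end{gathered}
\end{equation}
In particular $\norm{\Op(a)}\le\norm{\widetilde a}_{L^1}$. No composition formula will be needed.

To justify the commutator computations, let $\Alg$ be the $*$-algebra of bounded operators $K$ for which $e^{i(k\cdot x+l\cdot D)}Ke^{-i(k\cdot x+l\cdot D)}$ is a norm-smooth function of $(k,l)$. Its seminorms are the norms of $K$ and of its iterated commutators with $x$ and $D$. Elements of $\Alg$ preserve $\Sch$ and the domain of every linear observable, and $\Op(a)\in\Alg$ for $a\in C_0^\infty$. If $K(t)$ is continuous with values in $\Alg$, then by Leibniz' rule the Dyson series for
$$
i\partial_t\Omega(t)=K(t)\Omega(t),\quad\Omega(0)=1,
$$
converges in $\Alg$. We call $\Omega$ the propagator of $K$. It is unitary when $K(t)$ is self-adjoint. We write $\ad_LK=[L,K]$.

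\begin{lemma}\label{velocity}
Let $L$ be a linear observable, $m>0$, and $K(t)\in\Alg$ a continuous self-adjoint family such that
$$
\int_0^T\norm{\ad_LK(t)}dt\le m,\qquad\int_0^T\norm{\ad_L^nK(t)}dt\le C_nm\quad(n\ge2).
$$
Then, for every $c\in\R$,
$$
\norm{F(L\ge c+2m)\Omega(T)F(L\le c)}=O(m^{-\infty}),
$$
with constants depending only on the $C_n$.
\end{lemma}

\begin{proof}
We may take $c=0$ and $m\ge1$. Fix $N\ge1$. For $0\le\theta\le m^{-1/2}$, let $\Omega_\theta$ be the propagator of $K_\theta=\sum_{n=0}^N\theta^n\ad_L^nK/n!$. Since $K$ is self-adjoint, this evolution increases norms over a time interval $I$ by a factor at most $\exp\int_I\norm{K_\theta-K}dt$. Moreover,
$$
\int_0^T\norm{K_\theta-K}dt\le\theta m+C,\qquad
(\partial_\theta-\ad_L)K_\theta=-\frac{\theta^N}{N!}\ad_L^{N+1}K .
$$
Applying the derivation $\partial_\theta-\ad_L$ to the equation of $\Omega_\theta$ and using Duhamel's formula, we get
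$$
\norm{\Omega_\theta(T)}\le Ce^{\theta m},\qquad\norm{(\partial_\theta-\ad_L)\Omega_\theta(T)}\le Cm\theta^Ne^{\theta m}.
$$
Let $f_1,f_2$ be unit vectors whose spectral supports for $L$ are compact subsets of $(-\infty,0]$ and $[2m,\infty)$, respectively. Then $G(\theta)=(\Omega_\theta(T)e^{\theta L}f_1,e^{-\theta L}f_2)$ satisfies $|G|\le Ce^{-\theta m}$ and $|G'|\le Cm\theta^Ne^{-\theta m}$. Therefore
$$
|G(0)|\le Ce^{-\sqrt m}+Cm\int_0^\infty\theta^Ne^{-\theta m}d\theta\le Cm^{-N},
$$
and the lemma follows by density.
\end{proof}

\subsection{Invariance of the Schwartz space}
The next fact is known (cf.\ \cite{Doi}) and serves only to discard negligible errors.

\begin{lemma}\label{schwartz}
The operators $e^{-itH}$, $|t|\le1$, form an equicontinuous family of maps from $\Sch$ to $\Sch$.
\end{lemma}

\begin{proof}
Let $\phi=\jb{x}^n\jb{\ep x}^{-n}$ with $0<\ep\le1$. This weight is bounded, and $|\nabla\phi|\le2n\phi/\jb{x}$. For $u\in C_0^\infty$, integration by parts in $\im(Hu,\phi^2u)$ and in $\re(Hu,\jb{x}^{-2}\phi^2u)$ gives, uniformly in $\ep$,
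\begin{align*}
|\im(Hu,\phi^2u)|&\le C\norm{\jb{x}^{-1}\phi(D-A)u}\,\norm{\phi u},\\
\norm{\jb{x}^{-1}\phi(D-A)u}^2&\le C\norm{\phi u}^2+C\norm{\jb{x}^{-2}\phi Hu}^2.
\end{align*}
The resulting bound on $\im(Hu,\phi^2u)$ extends to the domain of $H$. We apply Gronwall's inequality to $\norm{\phi e^{-itH}\varphi}^2$ and let $\ep\to0$, which yields
$$
\sup_{|t|\le1}\norm{\jb{x}^ne^{-itH}\varphi}\le C\norm{\jb{x}^n\varphi}+C\sup_{|t|\le1}\norm{\jb{x}^{n-2}e^{-itH}H\varphi},\quad\varphi\in\Sch.
$$
By induction on even $n$, every $\norm{\jb{x}^nH^me^{-itH}\varphi}$ is bounded by a seminorm of $\varphi$. Finally, let $B\Subset B'$ be balls of fixed radii centered at $x$. Interior elliptic regularity for $\sum D_jg^{jk}D_k$ shows that
$$
\norm{u}_{W^{s+1,2}(B)}\le C_s\jb{x}^2\big(\norm{Hu}_{W^{s,2}(B')}+\norm{u}_{W^{s,2}(B')}\big),\quad s=0,1,\dots,
$$
and induction on $s$ bounds all weighted derivatives.
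\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}
Put $t_R=1/(3R)$ and $f_{y,\lambda}(x)=\lambda^df(\lambda(x-y))$. The following estimate is proved in Sections \ref{sec_model} and \ref{sec_comparison}.

\begin{proposition}\label{bump}
Let $R\ge1$ be large enough, depending only on $H$. Let $f$ range over a bounded subset of $\Sch$, with $\supp\widehat f\subset\{|\xi|\le2\}$. Suppose that $|y|\ge R$, $\lambda\ge R|y|$ and
\begin{equation}\label{escape}
|y+t\lambda\eta|\ge\tfrac14(|y|+t\lambda)\quad\text{for}\quad0\le t\le t_R,\ \eta\in\supp\widehat f.
\end{equation}
Then the following hold for $0<t\le t_R$, uniformly in $f$, $y$ and $\lambda$.\\
\emph{(1)} $\norm{e^{-itH}f_{y,\lambda}}_{L^\infty}\le Ct^{-d/2}$.\\
\emph{(2)} If also $\widehat f=0$ for $|\xi|<1/2$, and $b\in C^\infty(\R^d)$ satisfies $|\partial^\alpha b(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$, then
$$
|(b(D)e^{-itH}f_{y,\lambda})(x)|\le Ct^{-d/2}F\Big(\frac{t\lambda}4\le|x-y|\le4t\lambda\Big)+\frac{C\lambda^d}{(1+t\lambda^2)^d},
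$$
where $C$ depends on $b$ only through the $C_\alpha$.
\end{proposition}

We also use two general theorems. By Calder\'on-Vaillancourt \cite{CV}, the operator
$$
\sigma(x,D)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\sigma(x,\xi)\widehat u(\xi)d\xi
$$
is bounded on $L^2$ if $\sigma$ and all its derivatives are bounded. By Keel-Tao \cite[Theorem 1.2]{KT}, if $\norm{W(t)}\le C$ and $\norm{W(t)W(s)^*}_{L^1\to L^\infty}\le C|t-s|^{-d/2}$ for $t\ne s$, then $\norm{W(t)\varphi}_{L^p(\R;L^q)}\le C\norm{\varphi}$ for all pairs \eqref{admissible}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R$ so that Proposition \ref{bump} holds for both magnetic potentials $\pm A$. Let $\rho(x)=1-\psi(x/R)$. Choose a real $\gamma\in C^\infty(\R)$ with $\gamma(s)+\gamma(-s)=1$ and $\gamma(s)=0$ for $s\le-1/2$, and set
$$
\sigma_0=\rho(x)\psi\Big(\frac{\xi}{R|x|}\Big),\qquad
\sigma_\pm=\rho(x)\Big(1-\psi\Big(\frac{\xi}{R|x|}\Big)\Big)\gamma\Big(\pm\frac{x\cdot\xi}{|x||\xi|}\Big).
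$$
The operators $Q_\iota=\sigma_\iota(x,D)$, $\iota\in\{0,+,-\}$, are bounded on $L^2$, and their sum is $\rho$. We claim that
\begin{equation}\label{dispersive}
\norm{Q_\iota e^{-itH}Q_\iota^*\varphi}_{L^\infty}\le C|t|^{-d/2}\norm{\varphi}_{L^1},\quad0<|t|\le t_R .
\end{equation}
It is enough to consider $\varphi\in C_0^\infty$ and, taking adjoints, $t>0$. Complex conjugation exchanges $Q_+$ with $Q_-$ and reverses the signs of $t$ and $A$, so that only $Q_0$ and $Q_+$ have to be treated.

For $Q_0$ we have $Q_0^*\varphi=\int\varphi(y)\rho(y)f_{y,\lambda}\,dy$ with $\widehat f=\psi$ and $\lambda=R|y|$. Condition \eqref{escape} holds because $t\lambda\le|y|/3$ and $|\eta|\le2$. The kernel of $Q_0$ has bounded $L^1$ norm in its second variable, so $Q_0$ is bounded on $L^\infty$. Thus \eqref{dispersive} follows from Proposition \ref{bump} (1).

For $Q_+$, put
$$
\lambda_j=2^jR|y|,\qquad\widehat{f^y}(\xi)=(\psi(\xi)-\psi(2\xi))\,\gamma\Big(\frac{y\cdot\xi}{|y||\xi|}\Big).
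$$
Then $\sigma_+(y,\xi)=\rho(y)\sum_{j\ge1}\widehat{f^y}(\xi/\lambda_j)$, and hence
$$
Q_+^*\varphi=\sum_{j\ge1}\int\varphi(y)\rho(y)(f^y)_{y,\lambda_j}\,dy .
$$
The series converges in $L^2$, as one sees by integrating by parts in $y$ on the Fourier side. For $\eta\in\supp\widehat{f^y}$ we have $y\cdot\eta\ge-|y||\eta|/2$ and $|\eta|\ge1/2$. So $|y+t\lambda_j\eta|\ge(|y|+t\lambda_j|\eta|)/2$, which gives \eqref{escape}. For fixed $x$ we apply Proposition \ref{bump} (2) with $b=\sigma_+(x,\cdot)$, whose constants $C_\alpha$ do not depend on $x$. At most five indices $j$ satisfy $t\lambda_j/4\le|x-y|\le4t\lambda_j$. Therefore
$$
\sum_{j\ge1}|(Q_+e^{-itH}(f^y)_{y,\lambda_j})(x)|\le Ct^{-d/2}+C\sum_{j\ge1}\frac{\lambda_j^d}{(1+t\lambda_j^2)^d}\le Ct^{-d/2},
$$
and \eqref{dispersive} is proved.

The Keel-Tao theorem now applies to $W(t)=F(0\le t\le t_R)Q_\iota e^{-itH}$. Summing over $\iota$, we obtain $\norm{\rho e^{-itH}\varphi}_{L^p([0,t_R];L^q)}\le C\norm{\varphi}$. By unitarity the same holds on every interval of length $t_R$, and finitely many of them cover $[-T,T]$. Since $\rho=1$ for $|x|\ge2R$, the theorem holds with $R_0=2R$.
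\end{proof}

\section{Dispersive estimates for a model propagator}\label{sec_model}
Let $r\ge1$, $T>0$ and $|\eta|\le2$. In this section $a(t,x,\xi)$ is a smooth real function on $[0,T]\times\R^{2d}$, supported in $\{|x-t\eta|\le r+t,\ |\xi-\eta|\le1\}$, such that
\begin{equation}\label{small}
\begin{gathered}
|\partial_x^\alpha\partial_\xi^\beta a(t,x,\xi)|\le M_{\alpha\beta}\,\ep(t)(r+t)^{-|\alpha|},\\
\sup_{[0,T]}\ep(t)+\int_0^T\frac{\ep(t)}{r+t}dt\le\ep_0 .
\end{gathered}
\end{equation}
Constants may depend on $d$ and the $M_{\alpha\beta}$, but not on $r$, $T$, $\eta$ or $\ep_0\le1$. After a translation and a dilation in $x$ by $r+t$, the symbol is $\ep(t)$ times an element of a bounded subset of $C_0^\infty$. Hence
\begin{equation}\label{wiener}
\iint|\widetilde a(t,k,l)|\Lambda_t^n\,dkdl\le C_n\ep(t),\qquad\Lambda_t:=1+(r+t)|k|+|l|.
\end{equation}
The evolution generated by $H_0+\Op(a(t))$ is $U(t)=e^{-itH_0}\Omega(t)$, where $\Omega$ is the propagator of
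$$
K(t)=e^{itH_0}\Op(a(t))e^{-itH_0}=\Op(a(t,x+t\xi,\xi))\in\Alg.
$$
Thus $U(t)$ is unitary and maps $\Sch$ onto $\Sch$. We put $\kappa=1/(64\sqrt d)$.

\begin{proposition}\label{model}
Let $\ep_0$ be small enough, depending only on $d$ and the $M_{\alpha\beta}$. Let $f$ range over a bounded subset of $\Sch$, with $\supp\widehat f\subset\{|\xi-\eta|\le\kappa\}$. Then $u(t)=U(t)f$ satisfies, for $0<t\le T$ and $s\ge t$,
\begin{align}
\norm{u(t)}_{L^\infty}&\le Ct^{-d/2},\label{decay}\\
\norm{F(|D-\eta|\ge1/16)u(t)}&=O(r^{-\infty}),\label{frequency}\\
\norm{F(|x-t\eta|\ge s/16)u(t)}&=O(\min(r,s)^{-\infty}).\label{position}
\end{align}
\end{proposition}

\subsection{The Heisenberg equations}
Let $X(t)=U(t)^*xU(t)$ and $\Xi(t)=U(t)^*DU(t)$. For a unit vector $\omega\in\R^d$ we set $\delta B=i[B,\omega\cdot x]$, which is the derivative of $e^{-i\theta\omega\cdot x}Be^{i\theta\omega\cdot x}$ at $\theta=0$. Since $\delta x=0$ and $\delta D=\omega$, the derivation $\delta$ plays the role of differentiation with respect to the initial momentum. The norm of a vector of operators means the Euclidean length of the vector of their norms.

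\begin{lemma}\label{jacobi}
The components of $X(t)-x-tD$ belong to $\Alg$. If $\ep_0$ is small enough, then
$$
\norm{\delta^n(X(t)-x-tD)}\le C_n\ep_0t\quad\text{for all }n\ge1.
$$
\end{lemma}

\begin{proof}
For a linear observable $L$ we have $\Omega(t)^*L\Omega(t)-L=\int_0^t\Omega^*i[K,L]\Omega\,d\tau\in\Alg$. Taking for $L$ the components of $D$ and of $x+tD$, and using \eqref{weyl}, we find
\begin{equation}\label{heisenberg}
\begin{aligned}
\Xi(t)-D&=-i\int_0^t\!\!\iint k\,\widetilde a(\tau,k,l)e^{iB}\,dkdld\tau,\\
X(t)-x-tD&=i\int_0^t\!\!\iint(l-(t-\tau)k)\,\widetilde a(\tau,k,l)e^{iB}\,dkdld\tau,
\end{aligned}
\end{equation}
where $B=U(\tau)^*(k\cdot x+l\cdot D)U(\tau)=k\cdot X(\tau)+l\cdot\Xi(\tau)$. The left sides are continuous with values in $\Alg$, so
$$
J_n:=\sup_{0\le t\le T}\Big(\norm{\delta^n\Xi(t)}+\frac{\norm{\delta^nX(t)}}{r+t}\Big)
$$
is finite for $n\ge1$. Clearly $\norm{\delta^nB}\le\Lambda_\tau J_n$.

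The operator $B$ is the sum of a linear observable and a self-adjoint element of $\Alg$. Conjugation by $e^{i\theta\omega\cdot x}$ thus changes $B$ by a bounded operator which is norm-smooth in $\theta$, and Duhamel's formula gives
$$
\delta e^{iB}=i\int_0^1e^{isB}(\delta B)e^{i(1-s)B}ds .
$$
On iterating, we get one term containing $\delta^nB$, and finitely many terms containing at most $n$ factors $\delta^jB$ with $1\le j<n$. All remaining factors are unitary. Assume inductively that $J_j\le C_j$ for $1\le j<n$, which is vacuous when $n=1$. Then
$$
\norm{\delta^ne^{iB}}\le\Lambda_\tau J_n+C_n\Lambda_\tau^n .
$$
We insert this in \eqref{heisenberg} and use $|k|\le\Lambda_\tau/(r+\tau)$, $|l|\le\Lambda_\tau$ and \eqref{wiener}. The result is
\begin{align*}
\norm{\delta^n(\Xi(t)-D)}+\frac{\norm{\delta^n(X(t)-x-tD)}}t
&\le(CJ_n+C_n)\int_0^t\ep(\tau)\Big(\frac1{r+\tau}+\frac1t\Big)d\tau\\
&\le\ep_0(CJ_n+C_n),
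\end{align*}
where $C$ is independent of $n$. In particular $J_n\le2+\ep_0(CJ_n+C_n)$. If $C\ep_0\le1/2$, this bounds $J_n$ and closes the induction. The last display then gives the lemma.
\end{proof}

\subsection{Decay and localization}
Each of the three estimates in Proposition \ref{model} is an application of Lemma \ref{velocity}.

\begin{proof}[Proof of \eqref{decay}]
Fix $t>0$ and write $k=s\omega/t$ with $s>0$ and $|\omega|=1$. By Lemma \ref{jacobi},
$$
k\cdot X(t)=s(L_0+E),\qquad L_0=\omega\cdot(x/t+D),\qquad\norm{\delta^nE}\le C_n\ep_0\quad(n\ge1),
$$
where $E\in\Alg$ is self-adjoint. We have $e^{is(L_0+E)}=e^{isL_0}\Omega_1(s)$, where $\Omega_1$ is the propagator of $E_1(s)=-e^{-isL_0}Ee^{isL_0}$. Conjugation by $e^{isL_0}$ only shifts $\omega\cdot x$ by a constant, so $\norm{\delta^nE_1(s)}=\norm{\delta^nE}$. If $C_1\ep_0\le1/4$, Lemma \ref{velocity} with $L=\omega\cdot x$ and $m=c=s/4$ shows that
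$$
\norm{F(\omega\cdot x\ge3s/4)\Omega_1(s)F(\omega\cdot x\le s/4)}=O(s^{-\infty}).
$$
Since $f\in\Sch$ and $|e^{-isL_0}f(x)|=|f(x-s\omega)|$, we also have
$$
\norm{F(\omega\cdot x>s/4)f}+\norm{F(\omega\cdot x<3s/4)e^{-isL_0}f}=O(s^{-\infty}).
$$
Consequently \eqref{density} yields
$$
\Big|\int e^{ik\cdot x}|u(t,x)|^2dx\Big|=|(\Omega_1(s)f,e^{-isL_0}f)|\le C\jb{tk}^{-d-1}.
$$
By Fourier inversion, $|u(t,x)|^2\le Ct^{-d}$.
\end{proof}

\begin{proof}[Proof of \eqref{frequency} and \eqref{position}]
A vector $z$ with $|z|\ge1/16$ satisfies $\omega\cdot z\ge4\kappa$ for one of the $2d$ signed coordinate vectors $\omega$. So \eqref{position} follows if we show that
$$
\norm{F(L\ge4\kappa)\Omega(t)f}=O(\nu^{-\infty}),\qquad L=\frac{\omega\cdot(x+tD-t\eta)}s,\quad\nu=\min(r,s).
$$
If $|x-t\eta|>2\kappa s$ and $\xi\in\supp\widehat f$, then $|x-t\xi|\ge|x-t\eta|/2\ge\kappa t$. Integration by parts in the Fourier integral gives $e^{-itH_0}f(x)=O(|x-t\eta|^{-\infty})$ for such $x$. Hence
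$$
\norm{F(L>2\kappa)f}=\norm{F(\omega\cdot(x-t\eta)>2\kappa s)e^{-itH_0}f}=O(s^{-\infty}).
$$
For $0\le\tau\le t\le s$ and $n\ge1$, \eqref{weyl} and \eqref{wiener} give
$$
\norm{\ad_{\nu L}^nK(\tau)}\le\nu^n\iint|\widetilde a(\tau,k,l)|\Big(|k|+\frac{|l|}s\Big)^ndkdl\le C_n\nu\,\ep(\tau)\Big(\frac1{r+\tau}+\frac1s\Big).
$$
The integral over $[0,t]$ is at most $C_n\ep_0\nu$. If $C_1\ep_0\le\kappa$, we can apply Lemma \ref{velocity} to $\nu L$ with $m=\kappa\nu$ and $c=2m$. This gives $\norm{F(L\ge4\kappa)\Omega(t)F(L\le2\kappa)}=O(\nu^{-\infty})$, and \eqref{position} follows.

For \eqref{frequency} we take $L=\omega\cdot(D-\eta)$ and $\nu=r$ instead. Then $F(L>2\kappa)f=0$, and the same commutator bounds hold with $1/s$ replaced by $0$.
\end{proof}

\section{Comparison with the propagator of $H$}\label{sec_comparison}
It remains to prove Proposition \ref{bump}. By a fixed finite partition of unity, we may assume that $\supp\widehat f\subset\{|\xi-\eta|\le\kappa\}$ for some $\eta\in\supp\widehat f$. We pass to unit frequency by setting
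$$
v(t,x)=\lambda^{-d}(e^{-itH/\lambda^2}f_{y,\lambda})(y+x/\lambda),\qquad r=\lambda|y|,\qquad T=\lambda^2t_R .
$$
Note that $r\ge\lambda$ and $T\le\lambda^2$. The Weyl symbol of $H-H_0$ is
$$
w=\frac12\sum_{j,k}g^{jk}(\xi_j-A_j)(\xi_k-A_k)-\frac{|\xi|^2}2+V+\frac18\sum_{j,k}\partial_j\partial_kg^{jk}.
$$
Hence $v(0)=f$ and $i\partial_tv=(H_0+\Op(w_\lambda))v$, where $w_\lambda(x,\xi)=\lambda^{-2}w(y+x/\lambda,\lambda\xi)$. We cut this symbol off around the free trajectory:
$$
a=\zeta\chi w_\lambda,\qquad\zeta(t,x)=\psi\Big(\frac{16(x-t\eta)}{r+t}\Big),\qquad\chi(\xi)=\psi(8(\xi-\eta)).
$$

Let us check \eqref{small}. The quantity $\varrho=(r+t)/\lambda$ lies in $[R,2\lambda/R]$ for $0\le t\le T$. By \eqref{escape}, $\varrho/8\le|y+x/\lambda|\le3\varrho$ on $\supp\zeta$. There, by Assumption \ref{assumption}, the coefficients of the terms of $w_\lambda$ of degree $2$, $1$ and $0$ in $\xi$ are $O(\varrho^{-\mu})$, $O(\varrho/\lambda)$ and $O(\varrho^2/\lambda^2)$, respectively. Each derivative in $x$ gains a factor $(\lambda\varrho)^{-1}=(r+t)^{-1}$. Thus
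\begin{equation}\label{symbol}
|\partial_x^\alpha\partial_\xi^\beta(\zeta w_\lambda)|\le C_{\alpha\beta}\,\ep(t)(r+t)^{-|\alpha|}\jb{\xi}^2,\qquad\ep(t):=\varrho^{-\mu}+\varrho/\lambda,
\end{equation}
with constants independent of $R$, $y$, $\lambda$ and $\eta$. As $dt/(r+t)=d\varrho/\varrho$, we have
$$
\sup_{[0,T]}\ep(t)+\int_0^T\frac{\ep(t)}{r+t}dt\le\Big(1+\frac1\mu\Big)R^{-\mu}+\frac4R .
$$
We fix $R$ so large that Proposition \ref{model} applies to $a$, and let $u(t)=U(t)f$ be the model solution.

\begin{lemma}\label{comparison}
Uniformly in $0\le t\le T$, we have $\norm{\jb{D}^d(v(t)-\chi(D)u(t))}=O(\lambda^{-\infty})$.
\end{lemma}

\begin{proof}
Write $w_\lambda-a=e_1+e_2$, where $e_1=(1-\zeta)w_\lambda$ and $e_2=(1-\chi)\zeta w_\lambda$. Both evolutions are unitary, so
\begin{equation}\label{difference}
\frac d{dt}\norm{v-u}^2=-2\im(\Op(e_1)v,u)-2\im(\Op(e_2)v,u).
\end{equation}
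By Lemma \ref{schwartz} and $|y|\le\lambda$, each Schwartz seminorm of $v(t)$ is bounded by a power of $\lambda$. The same is then true of $\norm{\Op(e_1)v}$ and $\norm{\Op(e_2)v}$, because $\Op(w_\lambda)$ and $\Op(\zeta w_\lambda)$ are differential operators with coefficients $O(\jb{x}^2)$, and $\norm{\Op(a)}\le C$.

The function $\Op(e_1)v$ vanishes for $|x-t\eta|<(r+t)/16$. By \eqref{position} with $s=r+t$, the first term in \eqref{difference} is $O(\lambda^{-\infty})$.

For the second term let $P=F(|D-\eta|<1/16)$, so that $\norm{(1-P)u}=O(\lambda^{-\infty})$ by \eqref{frequency}. The symbol $e_2$ vanishes for $|\xi-\eta|\le1/8$. Hence, when $|\xi-\eta|<1/16$, its kernel \eqref{kernel} is zero unless $|\xi-\xi'|\ge1/8$. By \eqref{symbol} and integration by parts in $x$, this kernel is at most
$$
C_N(r+t)^{d-N}|\xi-\xi'|^{-N}\jb{\xi'}^2 .
$$
So the Hilbert-Schmidt norm of $P\Op(e_2)$ is $O(\lambda^{-\infty})$, and the second term is $O(\lambda^{-\infty})$ as well.

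Integrating \eqref{difference} and using \eqref{frequency} again, we get $\norm{v-\chi(D)u}=O(\lambda^{-\infty})$. Since $\norm{\jb{D}^{2d}(v-\chi(D)u)}$ is bounded by a power of $\lambda$, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bump}]
(1) The operator $\chi(D)$ is uniformly bounded on $L^\infty$. By Lemma \ref{comparison}, the Sobolev embedding and \eqref{decay},
$$
\norm{v(t)}_{L^\infty}\le Ct^{-d/2}+O(\lambda^{-\infty})\le Ct^{-d/2},\quad0<t\le T,
$$
since $T\le\lambda^2$. Undoing the scaling gives the assertion.

(2) Now $1/2\le|\eta|\le2$, so $|\xi|\ge1/4$ on $\supp\chi$. The function $G$ defined by $\widehat G(\xi)=b(\lambda\xi)\chi(\xi)$ therefore stays in a bounded subset of $\Sch$. Since $b$ is bounded, Lemma \ref{comparison} shows that $b(\lambda D)v=G*u+O(\lambda^{-\infty})$ in $L^\infty$. By unitarity and \eqref{decay}, we have $|G*u|\le C\min(1,t^{-d/2})$.

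Suppose that $t\ge1$ and $|x-t\eta|\ge t/4$, and split $\int G(x-z)u(t,z)dz$ at $|z-t\eta|=t/16$. The inner part is $O(t^{-\infty})$ by the decay of $G$. The outer part is $O(t^{-\infty})$ by \eqref{position} with $s=t$, because $r\ge\lambda\ge\sqrt t$. Altogether,
$$
|(b(\lambda D)v)(t,x)|\le Ct^{-d/2}F(|x-t\eta|<t/4)+C(1+t)^{-d},\quad0<t\le T.
$$
Finally, $|x-t\eta|<t/4$ implies $t/4\le|x|\le4t$. In the original variables this is the required bound.
\end{proof}

\end{document}
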